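# Optimal quantum encryption with certified deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many qubits does it take to make a message deletable? We give the exact answer for perfectly correct schemes with classical deletion certificates: an $n$-bit message can be deleted with security $2^{-\lambda}$, for an integer $\lambda\ge2$, using $n+2\lambda$ qubits and no fewer. More precisely, the smallest adversarial advantage achievable with $m\ge n+3$ qubits is $(2^{m-n+1}-1)^{-1/2}$. The optimal scheme is efficient, and its recipient makes only single-qubit measurements. With the same number of qubits, it adds everlasting deletion to any public-key encryption scheme in the plain model. A variant is publicly verifiable at rate $1-o(1)$, assuming one-way functions. When both parties are restricted to single-qubit devices, we show that the optimal overhead is $\Theta(\sqrt{n\lambda\log n})$ qubits for long messages. We also give noise-tolerant schemes with explicit finite-size bounds.

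## 1 Introduction

Suppose that Alice leaves a large encrypted file with Bob and later asks him to destroy it. If the ciphertext is quantum, Bob can measure it and send her the outcome. Broadbent and Islam [BI20] showed that this outcome can serve as a *certificate of deletion*: once Alice accepts it, even the key will not help Bob read the file.

Until he decrypts or deletes, Bob keeps the ciphertext in quantum memory, so the number of qubits is a principal cost of the scheme. Some qubits carry the file, and the others are there to catch a cheating Bob. In this work, we determine how many of the latter are needed.

### 1.1 Summary of Contributions

Let $n$ be the message length and $2^{-\lambda}$ the target security. We prove the following.

1. **The exact optimum** (Theorem 6.4). The best security achievable with $m\ge n+3$ qubits is
$$\varepsilon_*(n,m):=\frac1{\sqrt{2^{m-n+1}-1}} .$$
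Hence $n+2\lambda$ qubits are necessary and sufficient. The lower bound allows arbitrary mixed ciphertexts, arbitrary deletion measurements, and keys and classical ciphertext components of any length.
2. **Public keys and public verification** (Corollary 5.6). The same $n+2\lambda$ qubits add everlasting deletion to any public-key encryption scheme. With one-way functions, $n+\lambda^2$ qubits give publicly verifiable deletion with negligible advantage.
3. **The optimum for single-qubit devices** (Theorem 6.6). For prepare-and-measure schemes, the class to which the scheme of [BI20] belongs, the optimal size is $n+\Theta(\sqrt{n\lambda\log n})$ whenever $4\le\lambda\le n^{1-\Omega(1)}$.
4. **Noise** (Corollary 5.7). Our prepare-and-measure scheme tolerates an error probability $p$ at every rate below $1-2h(p)$. This also holds in the public-key setting.

| Scheme | Qubits | Everlasting public-key version, plain model | Matching lower bound |
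|---|---|---|---|
| [BI20], by its stated bound | $n+\Omega(n^{2/3}\lambda^{1/3})$ | not given | |
| [BK23] | $\Theta(n\lambda)$ | yes | |
| [CHHY26] | $(1+\xi)n$ for any constant $\xi>0$, if $n\gg\lambda$ | yes | |
| Scheme 3 (single-qubit devices) | $n+O(\sqrt{n\lambda\log n})$ | yes | up to a constant in the overhead |
| Scheme 1 | $n+2\lambda$ | yes | exact |

For example, with $n=10^6$ and $\lambda=128$, the bound of [BI20] calls for more than $10^5$ extra qubits. Scheme 1 uses $256$.

#### 1.1.1 Definitions

We use the game of [BI20], with the adversary choosing both challenge messages. He wins by distinguishing them, given the key, *and* having his certificate accepted. To cover public-key encryption, we follow [BK23] and also consider adversaries who hold the key in computationally hidden form before they delete.

#### 1.1.2 Schemes

Alice prepares a superposition of the $2^n$ points of a secret affine subspace and writes the message in the signs. To decrypt, Bob measures every qubit in the Hadamard basis. To delete, he measures every qubit in the computational basis, and Alice checks that the outcome lies in the subspace. Replacing the subspace by a set of signed strings gives public verification. These two schemes need an entangled ciphertext; our third uses only Wiesner states.

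#### 1.1.3 Proof

However long the messages are, the two challenge ciphertexts differ by a single relative sign. We therefore study a game in which Bob receives one of the two components that this sign separates. His advantage is controlled by the probability of certifying the *other* component, which we compute exactly. The reduction loses nothing that depends on $n$.

For the lower bound, Bob performs a weakened version of the honest deletion measurement. Encryptions of distinct messages are orthogonal, so any one measurement vector has little overlap with most of them. We turn this observation into an inequality that is tight for our scheme.

### 1.2 Related Work

Hiroka, Morimae, Nishimaki and Yamakawa [HMNY21] extended certified deletion to public keys. Bartusek and Khurana [BK23] obtained everlasting security in the plain model with $\Theta(\lambda)$ qubits per bit. We use their idea of transferring an efficiently testable event from a game without the key to a game with an encrypted key.

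The closest work on efficiency is by Chung, Huang, Hung and Yamada [CHHY26], who build on an extractor of Bartusek and Raizes [BR24]. They obtain every constant rate below $1$ with conjugate coding over large alphabets, rate $1/4$ with coset states, and public verification at constant rate under the SIS assumption. Like them, we place a one-time pad under the encryption. We reduce the overhead to its additive optimum and replace SIS by one-way functions. Their work also treats primitives, such as functional encryption, that we do not consider. We know of no earlier lower bound that matches a certified deletion scheme.

Our optimal ciphertext is a subspace coset state; such states were used for deletion in [BGK+24]. For $n=1$, it is essentially the state $|x_0\rangle\pm|x_1\rangle$ of Bartusek, Khurana, Malavolta, Poremba and Walter [BKM+23]. That work and [KNY23] obtain public verification by signing in superposition, at a multiplicative cost in qubits. Our Proposition 5.4 is a sharp form of the principle that distinguishing implies mapping [AAS20, DS23], which is also used in [BKM+23].

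**Relationship with Quantum Key Distribution.** Testing by hashing, in place of sampling, is familiar from quantum authentication [BCG+02]. Ostrev [Ost21] showed that it improves finite-size key rates. Our Theorem 6.6 shows that, for deletion, no prepare-and-measure scheme can avoid the cost of sampling. The analysis of Scheme 3 follows the phase-error method [SP00, Koa09].

The bound printed in [BI20] has no term for the error-correction data. This data is unmasked when the key leaks, so its length must be subtracted from the min-entropy, as in [TL17]. With this accounting, their asymptotic rate is also $1-2h(p)$. Our contribution under noise is to reach that rate with an encrypted key.

### 1.3 Applications and Open Questions

**Long-term storage.** By Corollary 5.6, protecting a large file against a future break of its encryption costs one qubit per bit, plus a number of qubits that does not depend on the file size. This remains true if an outside auditor must be able to check the certificate.

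**Optimality under noise.** Our lower bounds assume perfect correctness in the absence of noise, as do the definitions of [BI20]. We leave open the optimal rate for a given noise level. We also leave open the exact optimum when the certificate may be quantum.

### 1.4 Outline

Section 2 collects notation and known tools, and Section 3 defines security. Section 4 presents the schemes, which we analyze in Section 5. Section 6 proves the lower bounds.

## 2 Preliminaries

### 2.1 Notation

Throughout, $n\ge1$, $M=2^n$ and $D=2^m$, so that $\varepsilon_*=\sqrt{M/(2D-M)}$. Strings are vectors over $\mathbb F_2$, and $|e|$ is the Hamming weight of $e$. Logarithms are binary, $h$ is the binary entropy, and $\mathsf H$ is the Hadamard gate. For vectors $\phi,\chi$ of any length, the trace norm satisfies
$$\big\||\phi\rangle\langle\phi|-|\chi\rangle\langle\chi|\big\|_1=\sqrt{(\|\phi\|^2+\|\chi\|^2)^2-4|\langle\phi|\chi\rangle|^2}.\tag{1}$$

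### 2.2 Hash Functions and Signatures

For $d\ge n$, identify $\mathbb F_2^d$ with the field $\mathbb F_{2^d}$, and let $\bar x$ be $x\in\mathbb F_2^n$ padded with zeros. For a nonzero field element $a$, let $A_a$ be the $d\times n$ binary matrix of the injection $x\mapsto a\bar x$. If $z\ne0$ is fixed and $a$ is uniform, then $z/a$ is a uniform nonzero element. In particular,
$$\Pr_a[z\in\operatorname{im}A_a]\le2^{n-d}.\tag{2}$$

We use a perfectly correct, deterministic signature scheme for $n$-bit strings with the following property: given the verification key and a signature on one uniformly random string, no efficient quantum algorithm signs a different string except with negligible probability. For $n=\mathrm{poly}(\lambda)$, quantum-secure one-way functions give such a scheme with $\lambda^2$-bit signatures. One applies a universal one-way hash function with $\lambda$-bit output, followed by Lamport's scheme [Lam79, NY89, Rom90, Son14].

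### 2.3 Error Correction

A *code pair* consists of subspaces $C\subseteq V\subseteq\mathbb F_2^s$. We put $d=\dim V-\dim C$ and fix an $s\times d$ matrix $G$ with $V=C\oplus\operatorname{im}G$. We write $e|_C$ for the linear form $r\mapsto r\cdot e$ on $C$, and similarly for other subspaces.

**Definition 2.1.** A *$(t,L,\gamma)$-list decoder* is a randomized algorithm that, given $e|_C$, lists at most $L$ strings. For each $i\le t$ and uniformly random $e$ of weight $i$, some listed $\hat e$ must satisfy $\hat e|_V=e|_V$ with probability at least $1-\gamma$.

Shortened BCH codes [MS77] give pairs with $V=\mathbb F_2^s$, $\dim C\le t\lceil\log(s+1)\rceil$ and an efficient $(t,1,0)$-list decoder. For constant noise, we use the following codes.

**Proposition 2.2** ([Ham08, Theorem 1 and Section III]). *Let $0<p<1/2$ and $0<R<1-2h(p)$. There is a sequence of code pairs with $s\to\infty$ and $d/s\to R$ for which the following holds. If the bits of $e$ are independently $1$ with probability $p$, then polynomial-time algorithms recover $e\bmod C$ from $e\bmod V$, and $e|_V$ from $e|_C$, except with probability $2^{-\Omega(s)}$.*

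**Lemma 2.3.** *These pairs have efficient $(\lfloor ps\rfloor,s+1,2^{-\Omega(s)})$-list decoders.*

*Proof.* For each $i\le ps$, sample $e_i$ with independent bits equal to $1$ with probability $(p-i/s)/(1-2i/s)$. Decode $(e+e_i)|_C$ and list the result plus $e_i$. If the bits of $e$ were independently $1$ with probability $i/s$, then $e+e_i$ would be distributed as in Proposition 2.2, and the $i$th entry would fail with probability $2^{-\Omega(s)}$. Conditioning on $|e|=i$, the most likely weight, multiplies this by at most $s+1$. ∎

### 2.4 Statistical Bounds

Let $m=s+\ell$. Permute an $m$-bit string uniformly and split it into $e\in\mathbb F_2^s$ and $e'\in\mathbb F_2^\ell$. Let $\sigma(t,\delta)$ be the maximum, over initial strings, of $\Pr[\,|e|>t\text{ and }|e'|\le\delta\ell\,]$. Then
$$\sigma(t,0)\le(s/m)^t\le\exp(-\ell t/m),\qquad \sigma(\lfloor(\delta+\nu)s\rfloor,\delta)\le\exp\Big(\frac{-2\nu^2s\ell^2}{m(\ell+1)}\Big).\tag{3}$$
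The first bound holds because more than $t$ ones must all avoid $e'$. The second, for $\nu>0$, is the consequence of Serfling's inequality proved in [TL17].

## 3 Security Definitions

**Definition 3.1 (Certified Deletion Encryption).** An *$(n,m)$-scheme* consists of five procedures.

- $\mathsf{key}$ samples a classical key $k$. A part $vk$ of it, empty by default, is public.
- $\mathsf{enc}_k$ maps $\mu\in\mathbb F_2^n$ to a ciphertext consisting of $m$ qubits and a classical string $c$.
- $\mathsf{dec}_k$ maps a ciphertext to a message.
- $\mathsf{del}$ measures a ciphertext, without the key, and outputs a classical certificate $y$.
- $\mathsf{ver}_k$ accepts or rejects $y$.

For every key and message, in the absence of noise, decryption must return the message and the honest certificate must be accepted, each with probability one.

A scheme is *prepare-and-measure* if two conditions hold. First, given $k,c,\mu$, the qubits are in a mixture of products of single-qubit states. Second, $\mathsf{del}$ measures each qubit in an orthonormal basis determined by $c$ and processes the outcomes classically.

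**Game 1 (Deletion Game).** The game has a parameter $b\in\{0,1\}$ and is played by an attack $\mathcal A=(\mathcal A_0,\mathcal A_1,\mathcal A_2)$. Each stage passes a quantum register to the next.

1. $\mathcal A_0$ outputs messages $\mu_0,\mu_1$. The challenger samples $k$.
2. $\mathcal A_1$ receives $vk$ and $\mathsf{enc}_k(\mu_b)$, and outputs $y$. Let $ok=\mathsf{ver}_k(y)$.
3. $\mathcal A_2$ receives $k$ and outputs a bit $b'$.

**Definition 3.2 (Certified Deletion Security).** Let $p_b=\Pr[ok=1\wedge b'=1]$ and $\mathsf{Adv}(\mathcal A)=|p_0-p_1|$. A scheme is *$\varepsilon$-secure* if $\mathsf{Adv}(\mathcal A)\le\varepsilon$ for all attacks, including unbounded ones.

The maximum of $\mathsf{Adv}$ over $\mathcal A_2$ is the trace distance between the adversary's two final views, with the view replaced by $\bot$ on rejection. In [BI20], one message is fixed to $0^n$. By the triangle inequality, this lowers the best advantage by at most a factor of two. Under that convention, our upper bounds are unchanged, and for $\lambda\ge3$ the lower bound of $n+2\lambda$ qubits becomes $n+2\lambda-2$.

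Next, we let the adversary hold a hidden copy of the key.

**Definition 3.3 (Blind Attack).** Suppose that $\mathcal A_1$ takes $k$ as an additional input. Let $\mathcal A^\circ$ be the ordinary attack obtained by replacing this input with zeros. Consider a distinguisher that receives $\mu_0,\mu_1$, chooses $k$, $vk$ and the ciphertext register (possibly entangled with its memory), and then receives $y$. We call $\mathcal A$ *$\alpha$-blind* if no efficient distinguisher tells $\mathcal A$ from $\mathcal A^\circ$ with advantage greater than $\alpha$.

Here, "efficient" refers to a fixed polynomial size, large enough to run the challengers in Section 5. No restriction is placed on $\mathcal A_2$. An ordinary attack is $0$-blind, even against unbounded distinguishers.

## 4 Constructing Optimal Schemes with Certified Deletion

In all three schemes, $c$ is empty, and $\mathsf{del}$ measures every qubit in the computational basis and outputs the result. The roles of the two bases are thus opposite to those in [BI20].

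**Scheme 1 (Affine Certified Deletion).** Let $m\ge n$.

- $\mathsf{key}$: Sample $a\in\mathbb F_{2^m}\setminus\{0\}$, $v\in\mathbb F_2^m$ and $u\in\mathbb F_2^n$ uniformly. Put $f(x)=A_ax+v$.
- $\mathsf{enc}$: Output
$$2^{-n/2}\sum_{x\in\mathbb F_2^n}(-1)^{(\mu+u)\cdot x}\,|f(x)\rangle.\tag{4}$$
- $\mathsf{dec}$: Measure every qubit in the Hadamard basis, obtaining $z$. Output $A_a^{\mathsf T}z+u$.
- $\mathsf{ver}$: Accept if $y\in\operatorname{im}f$.

The state (4) is obtained from $\mathsf H^{\otimes n}|\mu+u\rangle\otimes|0^{m-n}\rangle$ by CNOT and NOT gates.

**Scheme 2 (Publicly Verifiable Deletion).** Let $m=n+\lambda^2$.

- $\mathsf{key}$: Sample signature keys $(sk,vk)$ and a uniform $u\in\mathbb F_2^n$. Put $f(x)=(x,\mathsf{Sign}_{sk}(x))$.
- $\mathsf{enc}$: Output (4).
- $\mathsf{dec}$: Uncompute the signature, measure the first $n$ qubits in the Hadamard basis, and add $u$.
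- $\mathsf{ver}$: Accept if $y$ is a string with a valid signature under $vk$.

**Scheme 3 (Prepare-and-Measure Deletion).** Fix $m=s+\ell$, a threshold $\delta\ge0$, and a public code pair of length $s$ with $d\ge n$ and a $(t,L,\gamma)$-list decoder.

- $\mathsf{key}$: Sample uniformly $a\in\mathbb F_{2^d}\setminus\{0\}$, $u\in\mathbb F_2^s$, $\tau\in\mathbb F_2^\ell$ and a permutation $\pi$ of the $m$ positions.
- $\mathsf{enc}$: Sample a uniform $z$ with $A_a^{\mathsf T}z=\mu$, and a uniform $r\in Gz+C$. Output $\mathsf H^{\otimes s}|r+u\rangle\otimes|\tau\rangle$, permuted by $\pi$.
- $\mathsf{dec}$: Measure in the Hadamard basis, undo $\pi$, and add $u$ to the first $s$ bits. Decode the result to a coset $Gz+C$ and output $A_a^{\mathsf T}z$.
- $\mathsf{ver}$: Write $\pi^{-1}(y)=(x',\tau')$. Accept if $|\tau+\tau'|\le\delta\ell$.

The list decoder is used only in the proof.

## 5 Security Analysis

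### 5.1 Ciphertext Indistinguishability

**Proposition 5.1.** *In each scheme, the joint state of the ciphertext and all of the key except $u$ is independent of the message. Consequently, for an ordinary attack, $\Pr[ok=1]$ does not depend on $b$.*

*Proof.* The message enters only through $\mu+u$ or $r+u$, which is uniform and independent of the rest of the key. Verification does not use $u$. ∎

### 5.2 Correctness

Without noise, honest certificates are accepted by construction. In Scheme 1, the Hadamard outcome $z$ has amplitude proportional to $\sum_x(-1)^{(\mu+u+A_a^{\mathsf T}z)\cdot x}$, which vanishes unless $A_a^{\mathsf T}z+u=\mu$. In Scheme 2, uncomputing leaves $\mathsf H^{\otimes n}|\mu+u\rangle$. In Scheme 3, Bob obtains $r$, which determines $z$.

Now suppose that each measurement outcome is flipped independently with probability $p$. Scheme 3 decrypts correctly whenever the error is recovered modulo $C$. If $\delta>p$, Hoeffding's inequality shows that an honest certificate is rejected with probability at most $\exp(-2\ell(\delta-p)^2)$.

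Schemes 1 and 2 can be protected by encoding the ciphertext in any public, efficiently encodable quantum code. This costs no security, since an attacker on the original scheme could apply the encoding himself. With a CSS code, the recipient in Scheme 1 still measures single qubits and decodes classically.

Finally, the error flag of [BI20] can be added to any of the schemes by appending a one-time authentication tag [WC81] to the message before encrypting it.

### 5.3 Certified Deletion Security

We first analyze an auxiliary game, and relate it to Game 1 in Section 5.4. For a fixed key and fixed messages, we choose purifications $\psi_0,\psi_1$ of the two ciphertexts, with a reference register $R$. We put
$$\phi_j=\tfrac12\big(\psi_0+(-1)^j\psi_1\big),\qquad\text{so that}\qquad\psi_b=\phi_0+(-1)^b\phi_1,\quad\|\phi_0\|^2+\|\phi_1\|^2=1 .$$

**Game 2 (Component Game).**

1. $\mathcal A_0$ outputs $\mu_0,\mu_1$. The challenger samples $k$.
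2. The challenger picks $j$ with probability $\|\phi_j\|^2$ and prepares $\phi_j/\|\phi_j\|$. She keeps $R$ and runs $\mathcal A_1$ as in Game 1 on the remaining register, obtaining $y$.
3. If $y$ is accepted, she guesses $j$ from $R$, $y$, the key and the messages, by a rule specified below.

Let $g$ be the probability that $y$ is accepted and the guess is right. Let $w$ be the probability that $y$ is accepted and the guess is wrong.

**Schemes 1 and 2.** The register $R$ is trivial, and $\psi_b$ is the state (4) for $\mu_b$. Put $\Delta=\mu_0+\mu_1$. Then $\phi_j$ consists of the terms of $\psi_0$ with $\Delta\cdot x=j$, so step 2 amounts to preparing $\psi_0$ and measuring $\Delta\cdot x$. An accepted certificate names a string $x'$: this is $f^{-1}(y)$ in Scheme 1 and the signed string in Scheme 2. The guess is $\Delta\cdot x'$.

**Proposition 5.2.** *For an ordinary attack on Scheme 1, $2\sqrt{gw}\le\varepsilon_*$. For an ordinary attack on Scheme 2 with efficient $\mathcal A_0,\mathcal A_1$, the probability $w$ is negligible.*

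*Proof.* In Game 2, the pad $u$ appears only in the signs $(-1)^{u\cdot x}$. Averaging over it removes all cross terms between different values of $x$. The game is therefore unchanged if the challenger samples $x$ uniformly, sets $j=\Delta\cdot x$, and sends the classical string $f(x)$.

In Scheme 2, an accepted certificate with a wrong guess has $x'\ne x$, so it is a forgery.

In Scheme 1, condition on the messages and suppose that $\Delta\ne0$. Since $v$ is uniform, the pair $(f(x),y)$ is independent of $(a,x)$. Let $\beta=\Pr[y\ne f(x)]$. If $y=f(x)$, the certificate is accepted and the guess is right. Otherwise, $(y+f(x))/a$ is uniform over the $D-1$ nonzero field elements. The certificate is accepted exactly when this element is a padded $n$-bit string, which is then $x+x'$. Hence $M/2$ values give a wrong guess, $M/2-1$ give a right guess, and the rest are rejected. It follows that
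$$w=\beta\,\frac{M/2}{D-1},\qquad 1-g=\beta\,\frac{D-M/2}{D-1},$$
so $w=\varepsilon_*^2(1-g)$. If $\Delta=0$, then $w=0$. Averaging over the messages gives $w\le\varepsilon_*^2(1-g)$, and the claim follows from $4g(1-g)\le1$. ∎

**Scheme 3.** Let $C_a=C\oplus G(\ker A_a^{\mathsf T})$. When $\mu_b$ is encrypted, $r$ is uniform in a coset $r_b+C_a$ with $r_b\in V$. Omitting $|\tau\rangle$ and $\pi$ from the notation, we take
$$\psi_b=2^{-s/2}\sum_{x\in\mathbb F_2^s}(-1)^{(r_b+u)\cdot x}\,\big|\,x|_{C_a}\big\rangle_R\,|x\rangle .$$
This purifies the ciphertext. Indeed, tracing out $R$ removes $|x\rangle\langle\tilde x|$ unless $x+\tilde x\perp C_a$, and averaging the signs over $C_a$ has the same effect. With $\Delta=r_0+r_1\in V$, the vector $\phi_j$ again consists of the terms of $\psi_0$ with $\Delta\cdot x=j$.

To guess $j$, the challenger measures $R$ and adds $x'|_{C_a}$ to the result. She runs the list decoder on the restriction of this form to $C$, and takes the first listed $\hat e$ that agrees with the form on all of $C_a$ (or $\hat e=0$ if there is none). Her guess is $\Delta\cdot(x'+\hat e)$.

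**Proposition 5.3.** *For an ordinary attack on Scheme 3, $w\le\sigma(t,\delta)+\gamma+(L-1)2^{n-d}$.*

*Proof.* As before, averaging over $u$ makes $x$ a uniform classical string. The adversary receives $\pi(x,\tau)$, which is uniform and independent of $(\pi,a)$. The string $y+\pi(x,\tau)$ is therefore independent of $(\pi,a)$ as well. Put $e=x+x'$ and $e'=\tau+\tau'$. Then $(e,e')$ is a uniformly permuted string, independent of $a$, and the form computed by the challenger is $e|_{C_a}$.

Acceptance together with $|e|>t$ has probability at most $\sigma(t,\delta)$. Given its weight, $e$ is uniform. So the probability that $|e|\le t$ and no listed string agrees with $e$ on $V$ is at most $\gamma$.

In the remaining case, at most $L-1$ listed strings disagree with $e$ on $V$. Such a string $\hat e$ agrees with $e$ on $C_a$ only if $G^{\mathsf T}(e+\hat e)$ is a nonzero element of $(\ker A_a^{\mathsf T})^\perp=\operatorname{im}A_a$. Since $a$ is independent of $e$ and the list, (2) bounds this probability by $2^{n-d}$ for each string. If none of these events occurs, the chosen string agrees with $e$ on $\Delta$, and the guess is right. ∎

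### 5.4 Security Reduction

**Proposition 5.4.** *Let $\mathcal A$ be an $\alpha$-blind attack on one of the three schemes, and let $g^\circ,w^\circ$ be the probabilities in Game 2 for $\mathcal A^\circ$. For Scheme 3, assume that the list decoder is efficient or that $\mathcal A$ is ordinary. Then*
$$\mathsf{Adv}(\mathcal A)\le2\sqrt{g^\circ w^\circ}+5\sqrt\alpha .$$

*Proof.* Fix the key and the messages. After purifying the adversary's memory, we can describe $\mathcal A_1$ by operators $U_y$ on the ciphertext with $\sum_yU_y^\dagger U_y=1$. Write the measurement operator for $b'=1$ as $(1+O_y)/2$, where $O_y$ is Hermitian and $\|O_y\|\le1$. All these operators may depend on the key and the messages. Let $\mathbb E$ denote the average over both, and let sums run over accepted $y$. Substituting $\psi_b=\phi_0+(-1)^b\phi_1$ gives
$$p_0-p_1=\tfrac12\big(\Pr\nolimits_0[ok=1]-\Pr\nolimits_1[ok=1]\big)+2\operatorname{Re}\mathbb E\sum_y\langle U_y\phi_0|O_y|U_y\phi_1\rangle.\tag{5}$$
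The first term vanishes for $\mathcal A^\circ$ by Proposition 5.1. By blindness, it has absolute value at most $\alpha$ for $\mathcal A$.

By including the decoder's coins in $R$, we may describe the guess by a projective measurement $\{Q_{y,0},Q_{y,1}\}$ on $R$. It commutes with $U_y$ and $O_y$. The second term of (5) therefore has absolute value at most
$$2\,\mathbb E\sum_y\sum_{i\in\{0,1\}}\|Q_{y,i}U_y\phi_i\|\,\|Q_{y,i}U_y\phi_{1-i}\|\le2\sqrt{gw}.$$
The last step is the Cauchy–Schwarz inequality: the squares of the first factors sum on average to $g$, and those of the second factors to $w$.

A distinguisher can play the challenger in Game 2, which never runs $\mathcal A_2$. Hence $g\le g^\circ+\alpha$ and $w\le w^\circ+\alpha$. Since $g^\circ+w^\circ\le1$,
$$\mathsf{Adv}(\mathcal A)\le\alpha+2\sqrt{g^\circ w^\circ+\alpha+\alpha^2}\le2\sqrt{g^\circ w^\circ}+2\sqrt\alpha+3\alpha .$$
We may assume $\alpha\le1$, which gives the claim. ∎

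Combining Propositions 5.2–5.4, we obtain our security bounds.

**Theorem 5.5.** *Let $\mathcal A$ be as in Proposition 5.4.*

1. *For Scheme 1, $\mathsf{Adv}(\mathcal A)\le\varepsilon_*(n,m)+5\sqrt\alpha$. In particular, Scheme 1 is $\varepsilon_*(n,m)$-secure.*
2. *For Scheme 2, if $\mathcal A_0,\mathcal A_1$ are efficient, then $\mathsf{Adv}(\mathcal A)\le\mathrm{negl}(\lambda)+5\sqrt\alpha$.*
3. *For Scheme 3, $\mathsf{Adv}(\mathcal A)\le2\sqrt{\sigma(t,\delta)+\gamma+(L-1)2^{n-d}}+5\sqrt\alpha$.*

**Corollary 5.6.** *Let $\mathsf{Enc}$ be a public-key encryption scheme that is semantically secure against quantum adversaries, and let $n=\mathrm{poly}(\lambda)$. Encrypt $\mu$ as $(\mathsf{enc}_k(\mu),\mathsf{Enc}_{pk}(k))$ for a fresh $k$. The result is semantically secure. Moreover, consider an adversary who is efficient until he deletes, and who is then unbounded and given all keys.*

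1. *With Scheme 1 on $n+2\lambda$ qubits, his advantage is at most $2^{-\lambda}+\mathrm{negl}(\lambda)$.*
2. *With Scheme 2 on $n+\lambda^2$ qubits, his advantage is negligible, and anyone can verify the certificate.*

*Proof.* Replacing $\mathsf{Enc}_{pk}(k)$ by an encryption of zeros and applying Proposition 5.1 gives semantic security. For deletion, absorb the generation of the public and secret keys into $\mathcal A_0$, and the computation of $\mathsf{Enc}_{pk}(k)$ into $\mathcal A_1$. The secret key passes untouched to $\mathcal A_2$. A distinguisher as in Definition 3.3 would distinguish an encryption of $k$ from an encryption of zeros. So $\alpha$ is negligible, and Theorem 5.5 applies. ∎

**Corollary 5.7.** *Scheme 3 has the following efficient instantiations. In both, the bound on the advantage extends to $\alpha$-blind attacks with an additional term $5\sqrt\alpha$.*

1. *Fix $\eta\in(0,1)$. For large $n$ and $1\le\lambda\le n^{1-\eta}$, there is a $2^{-\lambda}$-secure instantiation with $m=n+O(\sqrt{n\lambda\log n})$.*
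2. *For an error probability $p<1/2$ and $0<R<1-2h(p)$, there is a sequence of instantiations with $m\to\infty$ and $n/m\ge R$ whose advantage and honest failure probabilities are $2^{-\Omega(m)}$.*

*Proof.* For the first claim, use a BCH pair with $\delta=0$ and
$$t=\lceil\sqrt{n\lambda/\log n}\,\rceil,\qquad s=n+t\lceil\log(2n+1)\rceil,\qquad\ell=\lceil4(\lambda+1)n/t\rceil .$$
The overhead is $O(\sqrt{n\lambda\log n})=o(n)$. Hence, for large $n$, we have $m\le2n$ and $d\ge n$. By (3), $\sigma(t,0)\le4^{-\lambda-1}$.

For the second claim, choose $p<\delta<p'<1/2$ and $R'$ with $R<R'<1-2h(p')$. Use the pairs of Proposition 2.2 for $p'$ and $R'$, with the list decoders of Lemma 2.3. Put $\ell=\lceil\xi s\rceil$ and $n=d-\ell$, where the constant $\xi>0$ satisfies $(R'-\xi)/(1+\xi)>R$. Each term under the root in Theorem 5.5 is then $2^{-\Omega(m)}$. To decrypt, Bob adds independent noise to raise the error probability to $p'$, and then decodes. The failure probabilities follow from Section 5.2. ∎

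## 6 Optimality

We now consider an arbitrary $(n,m)$-scheme. For a key $k$ and classical component $c$, let $\rho_{k,c,\mu}$ be the state of the qubits, scaled to have trace $\Pr[k,c\mid\mu]$. Let $\Pi_{k,c,\mu}$ project onto its support. Perfect decryption implies that, for fixed $k$ and $c$, these supports are mutually orthogonal. We drop $k,c$ from the notation when they are fixed. Adding idle qubits to a scheme does not change its security.

### 6.1 General Schemes

We begin with a scalar inequality. Below, $\mathbb E_{\mu\ne\mu'}$ is the average over ordered pairs of distinct messages.

**Lemma 6.1.** *Let $\omega_\mu,z_\mu\ge0$ and $q_\mu=\omega_\mu z_\mu$. Suppose that $\mathbb E_\mu\omega_\mu\le\bar\omega$, where $\bar\omega\ge7$. Put $\Gamma(U)=\sqrt{1+2U}/U$ and*
$$F_{\mu,\mu'}=\tfrac12\sqrt{(q_\mu+q_{\mu'}+z_\mu+z_{\mu'})^2-4q_\mu q_{\mu'}} .$$
*Then $\mathbb E_{\mu\ne\mu'}F_{\mu,\mu'}\ge\Gamma(\bar\omega)\,\mathbb E_\mu q_\mu$.*

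*Proof.* The claim is trivial if all $q_\mu$ vanish. Otherwise, scale the $z_\mu$ so that $\mathbb E\sqrt{q_\mu}=1$. Then $\mathbb Eq_\mu=1+\mathsf v$, where $\mathsf v$ is the variance of $\sqrt{q_\mu}$. For a pair of messages, put
$$X=\tfrac14(\sqrt{q_\mu}+\sqrt{q_{\mu'}})^2,\quad Y=\tfrac14(\sqrt{q_\mu}-\sqrt{q_{\mu'}})^2,\quad Z=z_\mu+z_{\mu'},\quad U=\tfrac12(\omega_\mu+\omega_{\mu'}).$$
The Cauchy–Schwarz inequality gives $2X\le UZ$. Hence, if $U>0$,
$$F^2=\tfrac14(4X+Z)(4Y+Z)\ge4XY+XZ+\tfrac14Z^2\ge4XY+\Gamma(U)^2X^2 .$$

The function $1/\Gamma(U)=\frac12\big((1+2U)^{1/2}-(1+2U)^{-1/2}\big)$ is concave, so it lies below its tangent at $\bar\omega$. Writing $\bar\Gamma=\Gamma(\bar\omega)$, this says
$$\Gamma(U)\ge\frac{\bar\Gamma}W,\qquad\text{where}\quad W=\frac{\bar\omega^2+(1+\bar\omega)U}{\bar\omega(1+2\bar\omega)} .$$
Note that $W\ge\bar\omega/(1+2\bar\omega)$ and $\mathbb EW\le1$. We obtain $F^2\ge4XY+(\bar\Gamma X/W)^2$. This also holds when $U=0$, since then $X=0$.

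Since $\bar\omega\ge7$,
$$\bar\Gamma^2\Big(\frac1W+1\Big)\le\frac{(1+2\bar\omega)(1+3\bar\omega)}{\bar\omega^3}\le\frac{330}{343}<1 .$$
Together with $Y\le X$, this gives
$$\bar\Gamma^2\Big(\frac XW+2Y\Big)^2=\Big(\frac{\bar\Gamma X}W\Big)^2+4Y\bar\Gamma^2\Big(\frac XW+Y\Big)\le\Big(\frac{\bar\Gamma X}W\Big)^2+4XY\le F^2 .$$
Using $X/W\ge2\sqrt X-W$, we conclude that $F\ge\bar\Gamma\,(2\sqrt X-W+2Y)$. Finally, $\mathbb E\sqrt X=1$ and $2\,\mathbb EY=\mathsf vM/(M-1)\ge\mathsf v$. Therefore $\mathbb EF\ge\bar\Gamma(1+\mathsf v)$. ∎

Next, we show that each outcome of a suitably weak measurement leaves the messages distinguishable.

**Proposition 6.2.** *Let $D\ge8M$. Let $\rho_\mu$ be $M$ positive semidefinite operators on $\mathbb C^D$ with mutually orthogonal supports. For a unit vector $|i\rangle$, put*
$$K_i=\sqrt{\frac{1+(D-M)|i\rangle\langle i|}{2D-M}} .$$
*Then*
$$\mathbb E_{\mu\ne\mu'}\tfrac12\|K_i(\rho_\mu-\rho_{\mu'})K_i\|_1\ge\varepsilon_*\,\mathbb E_\mu\langle i|\rho_\mu|i\rangle .$$

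*Proof.* Let $\Pi_\mu$ project onto the support of $\rho_\mu$. Let $|v_\mu\rangle$ be $\Pi_\mu|i\rangle$ normalized, or zero if that vector vanishes. Put
$$z_\mu=\langle v_\mu|\rho_\mu|v_\mu\rangle,\qquad\omega_\mu=(D-M)\langle i|\Pi_\mu|i\rangle .$$
Then $q_\mu=\omega_\mu z_\mu=(D-M)\langle i|\rho_\mu|i\rangle$. Since $\sum_\mu\Pi_\mu\le1$, the hypothesis of Lemma 6.1 holds with $\bar\omega=(D-M)/M\ge7$.

Fix $\mu\ne\mu'$, and let $Q$ project onto the span of $|v_\mu\rangle,|v_{\mu'}\rangle,|i\rangle$. This space contains $|i\rangle$, so $Q$ commutes with $K_i$. The space is also spanned by $|v_\mu\rangle$ together with $|v_{\mu'}\rangle$ and $(1-\Pi_\mu)|i\rangle$, and the last two vectors lie in $\ker\Pi_\mu$. Hence $Q\rho_\mu Q=z_\mu|v_\mu\rangle\langle v_\mu|$, and likewise for $\mu'$.

The vectors $\chi_\mu=\sqrt{z_\mu}K_i|v_\mu\rangle$ satisfy
$$\|\chi_\mu\|^2=\frac{z_\mu+q_\mu}{2D-M},\qquad|\langle\chi_\mu|\chi_{\mu'}\rangle|^2=\frac{q_\mu q_{\mu'}}{(2D-M)^2}.$$
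Multiplying by $Q$ on both sides does not increase the trace norm. By (1), it follows that
$$\tfrac12\|K_i(\rho_\mu-\rho_{\mu'})K_i\|_1\ge\frac{F_{\mu,\mu'}}{2D-M}.$$
Lemma 6.1 completes the proof, because $\Gamma(\bar\omega)(D-M)/(2D-M)=\sqrt{M/(2D-M)}$. ∎

**Proposition 6.3.** *Every $(n,m)$-scheme with $m\ge n+3$ admits an attack with advantage at least $\varepsilon_*(n,m)$.*

*Proof.* For each $c$, split the operators of the deletion measurement into rank-one terms $\theta_i|i\rangle\langle i|$. Here $\theta_i>0$, and the unit vectors $|i\rangle$ need not be orthogonal. Let $y(i)$ be the certificate to which term $i$ belongs. We have $\sum_i\theta_i|i\rangle\langle i|=1$, and so $\sum_i\theta_i=D$. Therefore
$$\sum_i\theta_iK_i^2=\frac{D+(D-M)}{2D-M}=1,$$
and the operators $\sqrt{\theta_i}K_i$ form a measurement. It does not depend on the key.

Call $(k,c,i)$ *live* if $\langle i|\rho_{k,c,\mu}|i\rangle>0$ for some $\mu$. By correctness, $\mathsf{ver}_k$ then accepts $y(i)$ with certainty. The attack is as follows.

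1. $\mathcal A_0$ chooses a uniform ordered pair of distinct messages.
2. $\mathcal A_1$ performs the measurement above, outputs $y(i)$, and keeps $c$, $i$ and the post-measurement state.
3. If $(k,c,i)$ is live, $\mathcal A_2$ projects onto the positive eigenspace of $K_i(\rho_{k,c,\mu_0}-\rho_{k,c,\mu_1})K_i$ and outputs $1$ on success. In all other cases, it outputs $0$.

Swapping the messages exchanges the positive and negative parts of this operator. Hence
$$p_0-p_1=\sum_{(k,c,i)\text{ live}}\theta_i\,\mathbb E_{\mu\ne\mu'}\tfrac12\|K_i(\rho_{k,c,\mu}-\rho_{k,c,\mu'})K_i\|_1\ge\varepsilon_*\,\mathbb E_\mu\sum_{k,c,i}\theta_i\langle i|\rho_{k,c,\mu}|i\rangle=\varepsilon_* .$$
Here we used Proposition 6.2, and the fact that triples that are not live contribute nothing to the last sum. ∎

When deletion is a measurement in the computational basis, this $\mathcal A_1$ is efficient. It prepares the state proportional to $\sqrt{D-M+1}\,|0^m\rangle+\sum_{e\ne0}|e\rangle$, adds the ciphertext to it with CNOT gates, and measures the sum. For such schemes, the bound therefore persists when the adversary must be efficient until he deletes.

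**Theorem 6.4.** *For $m\ge n+3$, the least $\varepsilon$ for which an $\varepsilon$-secure $(n,m)$-scheme exists is $(2^{m-n+1}-1)^{-1/2}$. For every integer $\lambda\ge2$, a $2^{-\lambda}$-secure $(n,m)$-scheme exists if and only if $m\ge n+2\lambda$.*

*Proof.* The first statement combines Theorem 5.5 and Proposition 6.3. For the second, note that
$$\varepsilon_*(n,n+2\lambda)\le2^{-\lambda}<\varepsilon_*(n,n+2\lambda-1).$$
A scheme with fewer than $n+2\lambda$ qubits can be padded to $n+2\lambda-1\ge n+3$ qubits, so it is not $2^{-\lambda}$-secure. ∎

### 6.2 Prepare-and-Measure Schemes

For product states, a second attack is stronger. Only a few qubits can have a predetermined deletion outcome, and by perfect correctness Alice must tolerate changes to the outcomes of all the others.

**Proposition 6.5.** *Consider an $\varepsilon$-secure prepare-and-measure $(n,n+\kappa)$-scheme with $n\ge3$, $\kappa\ge0$ and $\varepsilon\le1/8$. For every $0\le t\le m$,*
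$$2\varepsilon\binom mt\ge\frac12\binom{m-\kappa-3}t-4^\kappa .$$

*Proof.* After single-qubit rotations depending on $c$, deletion measures in the computational basis. We use $y$ for the string of outcomes; our attacks submit the certificate that $\mathsf{del}$ would compute from it. In every attack, $\mu_0$ and $\mu_1$ are independent and uniform. We regard encryption as sampling a pure product state $\psi$, and we call a qubit of $\psi$ *fixed* if it is in a computational basis state.

*Few qubits are fixed.* Call $y$ *heavy for $\mu$* if $\langle y|\Pi_\mu|y\rangle\ge8/M$. Each $y$ is heavy for at most $M/8$ messages. Consider the attack that deletes honestly and outputs $1$ if $y$ is heavy for $\mu_0$. It has $p_1\le1/8$, and hence $p_0\le1/4$.

If $\psi$ encrypts $\mu_0$, then $|\langle y|\psi\rangle|^2\le\langle y|\Pi_{\mu_0}|y\rangle$. If it also has at least $\kappa+4$ fixed qubits, then it has at most $M/16$ possible outcomes, so its outcome is heavy with probability at least $1/2$. Since $p_0\le1/4$, the state $\psi$ has at most $\kappa+3$ fixed qubits with probability at least $1/2$.

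*The classical data reveals little.* Put $P(k,c)=\mathbb E_\mu\Pr[k,c\mid\mu]$. Consider the attack that deletes honestly and outputs $1$ if $\Pr[k,c\mid\mu_0]>\Pr[k,c\mid\mu_1]$. Security and convexity give
$$\mathbb E_\mu\sum_{k,c}\big(\Pr[k,c\mid\mu]-P(k,c)\big)_+\le\varepsilon .$$
Scale each $\rho_{k,c,\mu}$ down, if necessary, to an operator $\rho'_{k,c,\mu}$ of trace at most $P(k,c)$. This removes total weight at most $\varepsilon$ on average over $\mu$. Moreover, $\rho'_{k,c,\mu}\le P(k,c)\Pi_{k,c,\mu}$, and so
$$\mathbb E_\mu\rho'_{k,c,\mu}\le\frac{P(k,c)}M\,1.\tag{6}$$

*The attack.* Let $N=\binom mt$. The stage $\mathcal A_1$ measures with the operators
$$J_y=N^{-1/2}\sum_{|e|=t}|y+e\rangle\langle y+e| ,$$
which satisfy $\sum_yJ_y^2=1$ and $J_y^2\le1/N$. The stage $\mathcal A_2$ projects onto the image of $J_y\Pi_{\mu_0}$ and outputs $1$ on success.

If $b=0$, the projection always succeeds. The outcome $y$ is distributed as an honest outcome plus an independent uniform string $e$ of weight $t$. If $e$ avoids the fixed qubits, then $y$ is itself a possible honest outcome for $\psi$, and it is accepted. Thus
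$$p_0\ge\frac1{2N}\binom{m-\kappa-3}t .$$

If $b=1$, then $\mu_0$ is independent of the key and the ciphertext. The projector has rank at most $\operatorname{Tr}\Pi_{\mu_0}$, whose average is at most $D/M$. Using (6) and summing over the $D$ outcomes,
$$p_1\le\varepsilon+\sum_{k,c}D\cdot\frac DM\cdot\frac{P(k,c)}{MN}=\varepsilon+\frac{4^\kappa}N .$$
The claim follows from $p_0-p_1\le\varepsilon$. ∎

**Theorem 6.6.** *Fix $\eta\in(0,1)$. For large $n$ and $4\le\lambda\le n^{1-\eta}$, the least $m$ for which a $2^{-\lambda}$-secure prepare-and-measure $(n,m)$-scheme exists is $n+\Theta(\sqrt{n\lambda\log n})$. The constants depend only on $\eta$.*

*Proof.* The upper bound is Corollary 5.7. For the lower bound, put
$$B=\Big\lceil\tfrac1{10}\sqrt{\eta\,n\lambda\log n}\Big\rceil,\qquad t=\Big\lceil\frac{6B}{\eta\log n}\Big\rceil .$$
Suppose that a $2^{-\lambda}$-secure scheme has $\kappa+3\le B$, where $\kappa=m-n$. By padding, assume equality. For large $n$, we have $t\le B\le n^{1-\eta/3}/4$. Hence
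$$\binom{m-B}t\ge\Big(\frac{m-B}t\Big)^t\ge n^{\eta t/3}\ge4^B=64\cdot4^\kappa .$$
Proposition 6.5 now gives
$$2^{1-\lambda}\ge\frac14\binom{m-B}t\Big/\binom mt\ge\frac14\Big(1-\frac{2B}n\Big)^t\ge\frac14\,2^{-4Bt/n},$$
where we used $1-x\ge4^{-x}$ for $0\le x\le1/2$. For large $n$, we have $4Bt/n=(0.24+o(1))\lambda<\lambda/4$. Thus $\lambda<3+\lambda/4$, which contradicts $\lambda\ge4$. Therefore $m-n>B-3$. ∎
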